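# Crossing Number Is Hard for Cubic Graphs of Bounded Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Computing the crossing number is known to be NP-hard for cubic graphs, and also for graphs of bounded treewidth. We show that it remains intractable when both restrictions are imposed. There is a constant $k$ such that the problem is NP-hard, under deterministic quasi-polynomial-time reductions, for simple cubic graphs of treewidth at most $k$. Hence, unless every problem in NP can be solved in quasi-polynomial time, the crossing number has no FPT algorithm, and not even an XP algorithm, parameterized by treewidth plus maximum degree. We also obtain a doubly exponential lower bound in terms of pathwidth for cubic graphs.

The main tool is an *amplifier*: a gadget whose two halves are joined by only three edges of constant weight, but which behaves in optimal drawings like an edge of arbitrarily large weight. The missing connectivity is supplied by forced crossings between the two halves.

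## 1 Introduction

The *crossing number* $\operatorname{cr}(G)$ of a graph $G$ is the least number of edge crossings in a drawing of $G$ in the plane. Computing it is NP-hard [8], and much work has gone into finding parameters that make the problem tractable. This paper considers the combination of two standard structural parameters, treewidth and maximum degree.

**Existing algorithms.** The parameterization by the solution value is well understood. Fixed-parameter tractable (FPT) algorithms were given by Grohe [9], by Kawarabayashi and Reed [13], and by Lokshtanov et al. [15]. Colin de Verdière and Hliněný [6] extended this tractability to a wide range of crossing number variants on all surfaces.

Far less is known when the crossing number is large and the graph is structurally simple. Exact algorithms exist for maximal graphs of pathwidth three [1] and for simple graphs of bounded vertex cover number [12]. Graphs of bounded degree and bounded treewidth are a natural next candidate. They decompose recursively along edge cuts of constant size, and their crossing number is at most linear [18]. They include the periodic graphs built from a fixed tile, whose limiting crossing number per tile can be approximated to any precision [7].

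**Existing hardness results.** Hliněný [10] proved NP-hardness for cubic graphs; see also [16, 4]. Cabello and Mohar [5] proved it for planar graphs with one additional edge. Hliněný and Khazaliya [11] settled a long-standing question by proving it for graphs of constant pathwidth, and hence of constant treewidth.

These reductions rely on parts of the graph that are very expensive to cross. Such parts are built from many parallel paths, which need large degree, or from large grid-like subgraphs, which need large treewidth. To our knowledge, the case where both parameters are bounded has remained open.

**New contributions.** We prove that the crossing number problem is hard for simple cubic graphs of constant treewidth (Theorem 3.1). The reduction takes quasi-polynomial time. It therefore excludes polynomial and quasi-polynomial algorithms under the assumption $\mathrm{NP}\not\subseteq\mathrm{QP}$, where $\mathrm{QP}=\mathrm{DTIME}(2^{\log^{O(1)}n})$. The same holds for the minor crossing number and for the crossing number with a fixed rotation system.

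The proof shows that small edge cuts do not prevent a graph from simulating heavy edges. We build two long chains that save many crossings by being threaded through each other. In a good drawing they must cross, and the drawing is then better connected than the graph. One such step gains only a small constant factor, but the steps can be composed without increasing the number of edges in the cut.

**Comparison with the state of the art.** Our theorem imposes the degree restriction of [10] together with a constant bound on treewidth, as in [11]. The price is an assumption stronger than $\mathrm P\ne\mathrm{NP}$.

Several ingredients come from earlier work. In Section 4, we align overlapping ladders by slowly increasing weights; this idea is due to Cabello and Mohar [5] and to Hliněný and Khazaliya [11]. In Section 6, we enforce rotations by hexagonal grids, following Pelsmajer, Schaefer, and Štefankovič [16]. Bounding crossing numbers by routing flows through a drawing is in the spirit of Leighton's embedding method [14]. The amplifiers of Section 5 and their recursive use are new.

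**Organization of the paper.** After the preliminaries (Section 2), we state the main result (Section 3). We prove hardness for weighted graphs (Section 4), construct amplifiers (Section 5), and use them to remove the weights (Section 6). Section 7 concludes.

## 2 Preliminaries

**Maps and drawings.** Graphs have no loops, but may have parallel edges. A *map* is a graph with positive integer edge weights $w(\cdot)$ and a *rotation system*, that is, a cyclic order of the edges at each vertex. Subgraphs inherit both.

We draw in the sphere. Edges are simple curves with finitely many intersections, each a transversal crossing of exactly two edges. Adjacent edges may cross. A crossing between $e$ and $f$ *costs* $w(e)w(f)$, and the cost of a drawing is the sum of the costs of its crossings. When we redraw an edge along a curve, we tacitly cut out self-intersections; this does not increase the cost.

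**Upper and lower crossing numbers.** Let $\operatorname{up}(G)$ be the least cost of a drawing of the map $G$ in which each vertex has its prescribed clockwise order. A drawing is *admissible* if each vertex has either its prescribed order or the reverse one. Let $\operatorname{low}(G)$ be the least cost of an admissible drawing. Deleting edges or decreasing weights cannot increase $\operatorname{low}(G)$.

We also allow edges to be deleted at a price. For a positive integer $\Lambda$, let
$$\operatorname{low}_\Lambda(G)=\min_{F\subseteq E(G)}\bigl(\operatorname{low}(G-F)+\Lambda|F|\bigr).$$
Thus $\operatorname{low}_\Lambda(G)\le\operatorname{low}(G)\le\operatorname{up}(G)$. Every drawing of a cubic map is admissible, so $\operatorname{low}(G)=\operatorname{cr}(G)$ if $G$ is cubic with unit weights.

**Width parameters.** For $X\subseteq V(G)$, let $\partial X$ be the set of edges with exactly one end in $X$. The *cutwidth* of $G$ is the minimum, over all orderings of $V(G)$, of the largest $|\partial X|$ for a prefix $X$. The *carving width* is the minimum, over all rooted binary trees with leaf set $V(G)$, of the largest $|\partial X|$ for the set $X$ of leaves below a node. Both ignore weights. Pathwidth is at most cutwidth, and treewidth is at most three times carving width [17].

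## 3 The main result: statement and consequences

**Theorem 3.1.** *There are a constant $k$ and a deterministic algorithm with the following property. Given a CNF formula $\Phi$ of size $N$, it computes in time $2^{O(\log^4N)}$ a simple cubic graph $H$, a rotation system of $H$, and an integer $t$, such that:*

- *$H$ has treewidth at most $k$ and pathwidth $O(\log N)$;*
- *if $\Phi$ is satisfiable, then $H$ has a drawing with this rotation system and at most $t$ crossings;*
- *otherwise, $\operatorname{cr}(H)>t$.*

The *minor crossing number* of $G$ is the least crossing number of a graph containing $G$ as a minor [2]. For cubic $G$ it equals $\operatorname{cr}(G)$, because a graph with a $G$-minor contains a subdivision of $G$. Since quasi-polynomial functions are closed under composition, we obtain:

**Corollary 3.2.** *Unless $\mathrm{NP}\subseteq\mathrm{QP}$, none of the following can be computed in quasi-polynomial time for simple cubic graphs of treewidth at most $k$: the crossing number, the minor crossing number, and the crossing number with a fixed rotation system.*

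In particular, the solution value cannot be replaced by treewidth plus maximum degree as the parameter in [6, 9, 13, 15]. The bound on pathwidth gives:

**Corollary 3.3.** *Unless satisfiability can be decided in time $2^{N^{o(1)}}$, the crossing number of $n$-vertex cubic graphs of pathwidth at most $p$ cannot be computed in time $n^{2^{o(p)}}$, and hence not in time $2^{2^{o(p)}}n^{O(1)}$.*

**Overview of the reduction.** A triple $(G,t,\Lambda)$ *encodes* $\Phi$ if $\operatorname{up}(G)\le t$ when $\Phi$ is satisfiable, and $\operatorname{low}_\Lambda(G)>t$ otherwise. We first encode $\Phi$ by a cubic map of constant cutwidth with polynomial weights. We then perform $O(\log N)$ rounds, each of which halves the maximum weight and keeps the carving width bounded.

In each round, every heavy edge is replaced by an amplifier. An amplifier may fail to simulate its edge, but only at an extra cost of $\Lambda$. The definition of $\operatorname{low}_\Lambda$ absorbs such failures.

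## 4 Hardness for weighted cubic graphs

**Proposition 4.1.** *Given a CNF formula $\Phi$ of size $N$, one can compute in polynomial time a cubic map $G$ and an integer $t$ such that $(G,t,t+1)$ encodes $\Phi$. The cutwidth of $G$ is $O(1)$, and $t$ and all weights are $N^{O(1)}$.*

### 4.1 Formal description of the reduction

We may assume that each clause has only positive or only negative literals. Indeed, replace each literal $\neg x$ by a new variable $x'$, and add the clauses $x\vee x'$ and $\neg x\vee\neg x'$. Let the variables be $x_1,\dots,x_m$. Number the clauses $1,\dots,h$, with the positive ones first. Put
$$s=m(h+1),\qquad \rho=6s^4,\qquad \Omega=\rho^2.$$

**Rails and rungs.** In a rectangle, draw vertical paths $L_1,R_1,\dots,L_s,R_s$, in this order from left to right, joining the bottom side to the top side. These are the *rails*. Write $L_0$ and $R_{s+1}$ for the left and right sides. For $0\le\sigma\le s$, join $L_\sigma$ to $R_{\sigma+1}$ by $h$ disjoint edges of weight $\rho$, numbered from bottom to top. These are the *rungs* of *ladder* $\sigma$. Each rail has $h$ interior vertices.

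The rails cut the rectangle into $2s+1$ strips. The strip between $L_\sigma$ and $R_\sigma$, for $1\le\sigma\le s$, is *seam* $\sigma$. It is traversed by the rungs $e_1,\dots,e_h$ of ladder $\sigma-1$ and the rungs $e'_1,\dots,e'_h$ of ladder $\sigma$. The other strips are the *columns* $0,\dots,s$. The rungs of ladder $\sigma$ cut column $\sigma$ into *rows* $0,\dots,h$.

We write $[p,z]$ for seam $(p-1)(h+1)+z+1$, where $1\le p\le m$ and $0\le z\le h$. A *position* is a pair $(\sigma,j)$ of a seam and a clause. The following positions are *free*:

- $([p,j-1],j)$, if clause $j$ contains the positive literal $x_p$;
- $([p,j],j)$, if clause $j$ contains the negative literal $\neg x_p$.

Let $\alpha_{\sigma,j}=2j$ if $(\sigma,j)$ is free, and $\alpha_{\sigma,j}=2j-1$ otherwise. Let $\beta_j=2j$. Number the edges of each rail $0,\dots,h$ from the bottom. Edge $j$ of $L_\sigma$ has weight $\Omega+\sum_{i\le j}\alpha_{\sigma,i}$, and edge $j$ of $R_\sigma$ has weight $\Omega+\sum_{i\le j}\beta_i$.

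**Test edges.** These have weight one and new end vertices. For each variable $x_p$, a test edge joins the bottom of column $(p-1)(h+1)$ to the top of column $p(h+1)$. For each clause $j$, a test edge joins the left side in row $j$ to the right side in row $j-1$.

**Budget and frame.** Let
$$T_1=2sh\rho+2s(h+1),\qquad T_2=\sum_{\sigma=1}^s\sum_{i,j=1}^h\min(\alpha_{\sigma,j},\beta_i),\qquad t=\Omega T_1+\rho T_2+\rho-1.$$
Since $T_2<\rho$ and $T_1<\Omega$, we have
$$t-\Omega T_1<\rho^2=\Omega\qquad\text{and}\qquad t<\Omega^2. \tag{1}$$

Call the vertices placed so far on the boundary $Z$ of the rectangle *attachments*. Insert a vertex between every two consecutive attachments, and join these new vertices by a matching to a second cycle surrounding $Z$. The two cycles and the matching form the *frame*, which is a subdivided prism. Its edges have weight $t+1$.

The resulting graph $G$ is cubic, and we give it the rotation system of the picture just described.

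To see that its cutwidth is bounded, first list the vertices of $L_0,R_1,L_s,R_{s+1}$ simultaneously from bottom to top. Then sweep the top and bottom sides from left to right. When a remaining ladder is reached, list its two rails simultaneously from bottom to top. List each vertex of the outer cycle next to its neighbor on $Z$. Every prefix has $O(1)$ outgoing edges.

### 4.2 Correctness of the reduction

Suppose that the rungs traversing seam $\sigma$ do so as disjoint arcs, so that they are ordered from bottom to top. Rung $e_i$ crosses the edge of $L_\sigma$ whose index is the number of rungs $e'_j$ below it, and symmetrically for $e'_j$ and $R_\sigma$. These crossings cost
$$2h\rho\,\Omega+\rho\Bigl(\sum_{e'_j\text{ below }e_i}\alpha_{\sigma,j}+\sum_{e_i\text{ below }e'_j}\beta_i\Bigr). \tag{2}$$

Call the seam *sorted* if the pairs $\{e_j,e'_j\}$ appear in the order $j=1,\dots,h$, with $e'_j$ below $e_j$ unless $(\sigma,j)$ is free. The bracket in (2) equals $\sum_{i,j}\min(\alpha_{\sigma,j},\beta_i)$ for a sorted seam, and is larger otherwise.

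In a sorted seam, position $(\sigma,j)$ is *ascending* if $e'_j$ is below $e_j$, and *descending* otherwise. Consider a curve that traverses the seam from left to right without crossing a rung. It can stay in the same row, go from row $j-1$ to row $j$ if $(\sigma,j)$ is ascending, or go from row $j$ to row $j-1$ if $(\sigma,j)$ is descending. There are no other possibilities.

**Lemma 4.2.** *If $\Phi$ is satisfiable, then $\operatorname{up}(G)\le t$.*

*Proof.* Fix a satisfying assignment and draw all seams sorted. For each clause, choose a true literal and make its free position descending. Make all other positions ascending.

The test edge of a clause changes row at the chosen position. The test edge of $x_p$ enters row $j$ in seam $[p,j]$ if $x_p$ is true, and in seam $[p,j-1]$ otherwise. All these positions are ascending. Thus no test edge crosses a rung.

The test edges have $2s(h+1)$ crossings with rails, each of cost at most $\Omega+h(h+1)$. We draw them so that any two cross at most once in each strip. By (2), the total cost is at most $\Omega T_1+\rho T_2+2s^4+3s^3\le t$. ∎

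**Lemma 4.3.** *If $G$ has a drawing of cost at most $t$, then $\Phi$ is satisfiable.*

*Proof.* The frame is uncrossed. It has a unique embedding, in which only the face bounded by $Z$ contains two attachments. So the rails and test edges lie in this face, and hence so do the rungs. By (1), no two rail edges cross, so the rails cut the face into the intended strips.

Each rung and each test edge crosses all rails separating its ends. This already costs at least $\Omega T_1$. By (1), there is no further crossing with a rail, and no two rungs cross. Now (2) applies and leaves a budget of only $\rho-1$. Hence all seams are sorted, and no test edge crosses a rung.

The test edge of clause $j$ goes from row $j$ to row $j-1$. So some position $(\sigma,j)$ is descending, and therefore free. It corresponds to a literal of the clause, which we select.

It remains to show that $x_p$ and $\neg x_p$ are not both selected. Let $[p,z_j]$ be the seam in which the test edge of $x_p$ first enters row $j$. Each position $([p,z_j],j)$ is ascending. Since $0\le z_1<\dots<z_h\le h$, we have $z_j\in\{j-1,j\}$. If $x_p$ is selected in clause $j$, then $z_j=j$, and so $z_{j'}=j'$ for all $j'>j$. The negative clauses come last, so none of them selects $\neg x_p$. ∎

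Deleting an edge at price $t+1$ already exceeds the budget. The two lemmas therefore prove Proposition 4.1.

## 5 Amplifiers

### 5.1 Stages and probes

A *stage* $S$ of *weight* $\omega(S)$ in a map consists of three parallel edges $a,b,c$, of weights $\omega(S)/2$, $\omega(S)/4$, $\omega(S)/4$. At both end vertices these edges are consecutive in the rotation. At the first end vertex $c$ is in the middle, and at the second one $b$ is in the middle. A *chain* on $v_0,\dots,v_d$ consists of a stage from $v_{i-1}$ to $v_i$ for each $i$.

Fix a drawing. A *flow* is a finite family of curves with positive real weights. Each curve follows edges, and may change edge at vertices and at crossings. The *value* of the flow is the sum of the weights. Its *load* on an edge is the largest total weight passing along any piece of that edge. Its *usage* of the edge is the load divided by the weight of the edge.

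A *probe* for a stage $S$ is a flow between the two ends of $S$ whose curves use no edge of $S$ and otherwise avoid these ends. Given a probe, $S$ *claims* part of the cost of each crossing on its edges:

- of a crossing between two edges of $S$, it claims the whole cost;
- of a crossing with an edge $f\notin S$, it claims a fraction equal to the probe's usage of $f$.

**Lemma 5.1.** *In an admissible drawing, a stage $S$ with a probe of value $\varphi\le\omega(S)/8$ claims at least $\varphi\,\omega(S)/2$.*

*Proof.* If two edges of $S$ cross, then $S$ claims at least $\omega(S)^2/16$, which suffices.

Otherwise $S$ cuts the sphere into three faces $ab$, $bc$, $ac$, named after their boundaries. The other edges at the first end start in $ab$, and those at the second end start in $ac$. Reversing a rotation does not affect this. So every curve of the probe crosses $a$, or both $b$ and $c$. In either case it crosses edges of total weight at least $\omega(S)/2$. Summing over the curves gives the bound. ∎

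### 5.2 The splice

Let $K\ge1024$ be a multiple of four, and let $\Lambda$ be a positive integer. Put
$$\delta=\delta(K)=4\lfloor K/1024\rfloor,\quad u=K-\delta,\quad P=K+\delta,\quad A=8K,\quad B=513K,\quad d=64\Lambda.$$
Then $\delta\ge4$ and $K/512\le\delta\le K/256$. In particular,
$$K/B\le\delta/P. \tag{3}$$

Let $e=xy$ be an edge of weight $K$ in a map $G$. We obtain $G'$ by replacing $e$ with a *splice of parameter $\Lambda$*, which consists of:

- a chain on $r_0,\dots,r_d$ with stages of weight $P$, the *rope*;
- a chain on $f_0,\dots,f_{\Lambda+d}$, whose first $\Lambda$ stages have weight $B$ and form the *gate*, and whose last $d$ stages have weight $A$ and form the *sleeve*;
- the *entry* $xr_0$ of weight $K$, the *link* $r_df_{\Lambda+d}$ of weight $u$, and the *exit* $f_0y$ of weight $2K$.

As a graph, a splice is a path in which some edges are tripled:
$$x\overset{K}{\text{ --- }}\underbrace{r_0\equiv\dots\equiv r_d}_{\text{rope}}\overset{u}{\text{ --- }}\underbrace{f_{\Lambda+d}\equiv\dots\equiv}_{\text{sleeve}}f_\Lambda\underbrace{\equiv\dots\equiv f_0}_{\text{gate}}\overset{2K}{\text{ --- }}y.$$
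The entry and the exit take the places of $e$ in the rotations at $x$ and $y$. The rope, the link, and the sleeve form the *core*.

**The standard drawing.** We define the remaining rotations by drawing the rope inside the sleeve.

First embed the chain on $f_0,\dots,f_{\Lambda+d}$, with stages $a_i,b_i,c_i$. Draw each stage with $a_ib_i$ as its outer face, and place stage $i+1$ in the face $a_ic_i$. Let $F_0$ be the outer face; it contains the exit. For $i\ge1$, let $F_i$ be the part of the face $a_ic_i$ outside stage $i+1$, if that stage exists. Each $F_i$ is an open disk. For $0<i<\Lambda+d$, its boundary runs through $a_i,c_i$, and then through $a_{i+1},b_{i+1}$ in some order.

Place $r_j$ in $F_{\Lambda+j}$. The entry comes from $F_0$ and crosses $a_1,\dots,a_\Lambda$. For $i=\Lambda+j$, draw the $j$-th stage of the rope as follows. Its edge $a$ crosses $a_i$. Its edges $b$ and $c$ run side by side across $b_i$ and $c_i$, with $b$ nearer to $f_{i-1}$. Inside $F_{\Lambda+j}$, the edges at $r_j$ form a star without crossings. The link is uncrossed.

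At $r_{j-1}$ the three edges of this stage are consecutive with $c$ in the middle, and at $r_j$ they are consecutive with $b$ in the middle. So the rope is indeed a chain. The standard drawing costs
$$\kappa=\tfrac12\Lambda BK+\tfrac12dAP.$$

**Lemma 5.2.** $\operatorname{up}(G')\le\operatorname{up}(G)+\kappa$.

*Proof.* Put the standard drawing in a small disk on $e$ next to $y$, and let the entry follow the rest of $e$. ∎

### 5.3 Correctness of the splice

The link is lighter than $e$. Nevertheless, the splice behaves like $e$ unless an extra cost of $\Lambda$ is paid.

**Lemma 5.3.** *Suppose that $G-e$ contains $P$ paths from $x$ to $y$, with repetitions allowed, such that each edge $h$ lies on at most $w(h)$ of them. Then*
$$\operatorname{low}(G')\ge\min\{\operatorname{low}(G),\ \operatorname{low}(G-e)+\Lambda\}+\kappa.$$

*Proof.* Call these paths *return paths*, and call the edges of $G-e$ *outer edges*. Fix an admissible drawing of $G'$. A *contact* is a crossing between the rope and the sleeve. A *leak* is a crossing between the core and an edge of a return path. We distinguish three cases, and give each stage a probe of the following value, where $\nu=2\delta A/P$.

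| Case | Gate stages | Sleeve stages | Rope stages |
|---|---|---|---|
| 1: no contact | $u$ | $u$ | $P/8$ |
| 2: a contact and a leak | $K+1$ | $u$ | $\nu$ |
| 3: a contact and no leak | $K$ | $u$ | $\nu$ |

Since $\nu\le16\delta\le K/16$, each value is at most one eighth of the weight of the stage. So Lemma 5.1 will apply.

**Constructing the probes.** A probe of value $\varphi\le u$ goes around the cycle formed by the splice and the return paths. In each stage that it traverses, it is split in proportion to the edge weights. It is split evenly among the return paths.

Only the gate probes in Cases 2 and 3 have a larger value $\varphi\in\{K,K+1\}$. For these we build a *core flow* of value $\varphi$ between $r_0$ and $f_\Lambda$. Fix a contact $z$. Send $\varphi$ units from $r_0$ along the rope, split proportionally in each stage up to and including the stage of $z$. Do the same from $f_\Lambda$ along the sleeve. At $z$, let $\varphi-u$ units pass from the rope to the sleeve. The remaining $u$ units continue through the link, split proportionally in the later stages.

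This is possible because $\varphi/4-(\varphi-u)\ge1$. The same inequality shows that every piece of every core edge carries at least one unit.

In Case 3, a gate probe follows the gate to $f_\Lambda$ and the core flow to $r_0$. It comes back through the entry, the return paths, the exit, and the gate, split as before.

In Case 2, we start in the same way, with value $K+1$. At a leak, we divert one unit of the core flow onto a return path through that leak, and follow this path to $y$. The other $K$ units use the entry and $K$ other return paths.

Every probe so constructed, of value $\varphi$, has usage at most $\varphi/\omega(T)$ on the edges of a stage $T$, and at most one on every other edge. In Case 3, it has usage at most $\varphi/P$ on the outer edges.

**No crossing is claimed more than fully.** This is clear when only one stage is involved. Consider a crossing between distinct stages $S$ and $T$, with probes of values $\varphi_S$ and $\varphi_T$. Together they claim a fraction of at most
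$$\frac{\varphi_S}{\omega(T)}+\frac{\varphi_T}{\omega(S)}.$$
We check that this is at most one.

- If neither stage is in the rope, each term is at most $(K+1)/A<1/2$.
- If both are in the rope, each term is at most $1/8$.
- The rope and the sleeve cross only in Cases 2 and 3, where the sum is $u/P+\nu/A=1$.
- For the rope and the gate in Case 1, the sum is $u/P+P/(8B)\le u/P+K/B\le1$, by (3).
- For the rope and the gate in Cases 2 and 3, the sum is at most $(K+1+16\delta/513)/P\le1$.

**Case 1.** By Lemma 5.1, the stages claim at least $\frac12\Lambda Bu+\frac12dAu+\frac1{16}dP^2$. This exceeds $\kappa$ by
$$d\Bigl(\frac{P^2}{16}-A\delta\Bigr)-\frac{\Lambda B\delta}{2}\ \ge\ 64\Lambda\cdot\frac{K^2}{32}-\frac{513}{512}\Lambda K^2\ \ge\ \Lambda.$$
No crossing between outer edges is claimed. Hence the drawing costs at least $\operatorname{low}(G-e)+\Lambda+\kappa$.

**Case 2.** The sleeve and the rope claim at least $\frac12d(Au+P\nu)=\frac12dAP$. The gate claims at least $\frac12\Lambda B(K+1)$. The total is again at least $\kappa+\Lambda$, and we conclude as in Case 1.

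**Case 3.** The same calculation shows that the stages claim at least $\kappa$. We show that the unclaimed cost pays for drawing $e$.

Send a flow $\gamma$ of value $K$ from $x$ to $y$ through the entry, the core flow, the gate, and the exit, split proportionally in the gate. Consider a crossing between a splice edge $f$ and an outer edge $h$. Charge to $\gamma$ a fraction of its cost equal to the usage of $f$ by $\gamma$. This fraction is still unclaimed:

- If $f$ is the entry or the exit, no stage claims anything.
- If $f$ is in the core, then $h$ lies on no return path, because there is no leak. Again nothing is claimed.
- If $f$ is in the gate, its stage claims a fraction of at most $K/P$, and $\gamma$ is charged $K/B$. The sum is at most one by (3).

Now erase the splice. Draw $e$ along the curve of $\gamma$ that crosses the least total weight of outer edges. By averaging, the crossings of $e$ cost at most the amount charged to $\gamma$. The curve starts along the entry and ends along the exit, so the resulting drawing of $G$ is admissible. Hence the drawing of $G'$ costs at least $\operatorname{low}(G)+\kappa$. ∎

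### 5.4 Composing splices

A splice needs return paths. Giving each splice its own would add new edges to the cut at every step. We use three parallel arms instead, each supplying return paths to the other two.

Call an edge *light* if its weight is at most $1024$, and *heavy* otherwise.

**Lemma 5.4.** *Let $W\ge2048$ be a power of two and let $\Lambda\ge1$. One can construct, in time polynomial in its size, an* amplifier *of size $\Lambda W^{O(\log W)}$, together with an integer $C\le\Lambda W^{O(\log W)}$, with the following properties.*

1. *The amplifier consists of two vertices $x',y'$ joined by three* arms. *Each arm is a path in which some edges are tripled, and it contains a light edge that is not tripled, its* bottleneck. *All weights are at most $257W$.*
2. *Let $e=xy$ be an edge of weight at most $W$ in a map $G$. Replace $e$ by the amplifier and by two edges $xx'$ and $y'y$ of weight $w(e)$. The resulting map $G'$ satisfies*
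$$\operatorname{up}(G')\le\operatorname{up}(G)+C,\qquad \operatorname{low}(G')\ge\min\{\operatorname{low}(G),\operatorname{low}(G-e)+\Lambda\}+C.$$

*Proof.* Initially, each arm is a single *active* edge of weight $K_0=W$, and the rotations let these three edges be drawn side by side. Property 2 then holds with $C=0$.

Let $K_{j+1}=K_j-\delta(K_j)$, and stop at the first index $J$ with $K_J<1024$. All $K_j$ are multiples of four, and $J=O(\log W)$. For $j=0,\dots,J-1$, process the three arms in turn. In each, replace the active edge, of weight $K_j$, by a splice, and let the link become active. The parameter of the splice is $\Lambda+C$, with the current value of $C$. Then increase $C$ by the cost $\kappa$ of its standard drawing. The final active edges are the bottlenecks.

We check the hypothesis of Lemma 5.3 at each step, regarding weights as capacities. The other two arms have total capacity at least $2K_{j+1}\ge K_j+\delta(K_j)$. If $j\ge1$, the parts of the current arm on either side of the active edge have capacity at least $K_{j-1}\ge K_j+\delta(K_j)$. The integral max-flow theorem gives the return paths.

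The upper bound in Property 2 is maintained by Lemma 5.2. The lower bound is maintained by Lemma 5.3: the current map without the active edge contains $G-e$, and the parameter of the splice is $\Lambda+C$.

Each of the $3J$ steps multiplies $\Lambda+C$ by $O(W^2)$. This gives the bounds on $C$ and on the size. ∎

**Lemma 5.5.** *If $G'$ is obtained from $G$ by replacing $q$ edges as in Lemma 5.4, then*
$$\operatorname{up}(G')\le\operatorname{up}(G)+qC\qquad\text{and}\qquad\operatorname{low}_{\Lambda+C}(G')\ge\operatorname{low}_\Lambda(G)+qC.$$

*Proof.* The first inequality is immediate. For the second, let $F'\subseteq E(G')$. Let $F_0$ consist of the edges of $G$ that belong to $F'$ or whose replacement meets $F'$. Then $|F_0|\le|F'|$. Remove these edges, or their entire replacements, from $G'$. At least $q-|F_0|$ intact amplifiers remain.

Apply Lemma 5.4 to them one at a time. For some $F_1\subseteq E(G)\setminus F_0$, we get
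$$\operatorname{low}(G'-F')\ge\operatorname{low}(G-F_0-F_1)+\Lambda|F_1|+(q-|F_0|)\,C.$$
Adding $(\Lambda+C)|F'|$ gives the result. ∎

## 6 Proof of Theorem 3.1

An amplifier has a light cut, but contains edges even heavier than the one it replaces. We make these lighter by two simple operations.

### 6.1 Parallel edges and cylinders

To *split* an edge is to replace it by parallel edges of the same total weight, with rotations that let them be drawn side by side.

**Lemma 6.1.** *Splitting edges does not increase $\operatorname{up}$ and does not decrease $\operatorname{low}_\Lambda$.*

*Proof.* For the first claim, draw the copies along the original edge.

For the second, take an admissible drawing of the new map with some edges deleted. Delete an original edge if one of its copies is deleted. Otherwise, keep one copy, chosen independently with probability proportional to its weight, and give it the full weight. The resulting drawing is admissible, and its expected cost is at most that of the given one. ∎

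Let $v$ be a vertex of degree $D\ge3$. Its *cylinder* consists of concentric cycles $Z_0,\dots,Z_\ell$, called *rings*. The ring $Z_0$ has vertices $o_{0,1},\dots,o_{0,D}$. For $i\ge1$, the ring $Z_i$ has vertices $n_{i,1},o_{i,1},\dots,n_{i,D},o_{i,D}$ in this order, and each $n_{i,j}$ is joined to $o_{i-1,j}$. To replace $v$ by its cylinder, attach the edges of $v$ to $o_{\ell,1},\dots,o_{\ell,D}$ in the order of the rotation. The new rotations are those of the concentric drawing.

**Lemma 6.2.** *Let $G$ be a map with degrees between $3$ and $\Delta$ and weights at most $W$. Replace every vertex by a cylinder with $\ell=2\Delta\Lambda$ and with edges of weight $W$. The resulting map $G'$ is simple and cubic, and*
$$\operatorname{up}(G')\le\operatorname{up}(G)\qquad\text{and}\qquad\operatorname{low}_{\Delta\Lambda}(G')\ge\operatorname{low}_\Lambda(G).$$

*Proof.* For the upper bound, draw each cylinder in a small disk around its vertex.

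Now take an admissible drawing of $G'-F'$. Call a vertex of $G$ *damaged* if its cylinder meets $F'$. Call it *crowded* if it is not damaged and each of its rings $Z_0,\dots,Z_{\ell-1}$ is crossed. Let $F$ consist of $F'\cap E(G)$ and all edges at damaged or crowded vertices. Erase these edges and the cylinders of these vertices.

A crossing lies on at most two rings. So the erasure saves at least $\ell/2=\Delta\Lambda$ per crowded vertex. This saving and the amount $\Delta\Lambda|F'|$ together cover $\Lambda|F|$.

Every remaining vertex $v$ has an uncrossed ring $Z_i$ with $i<\ell$. From its cylinder, keep only $Z_i$ and the disjoint paths $o_{i,j},n_{i+1,j},o_{i+1,j},\dots,o_{\ell,j}$ that lead to surviving edges. The ring $Z_{i+1}$ lay on one side of $Z_i$, so all these paths leave $Z_i$ on that side. Delete one edge of $Z_i$ and contract the rest to a point. This creates no crossing, and gives $v$ its prescribed rotation or the reverse. We obtain an admissible drawing of $G-F$, which proves the lower bound. ∎

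### 6.2 One round

For a vertex set $X$, let $\|X\|$ count the edges of $\partial X$, with each heavy edge counted three times. Define $\operatorname{cut}^*$ and $\operatorname{carv}^*$ as cutwidth and carving width, using $\|X\|$ in place of $|\partial X|$.

**Lemma 6.3.** *There is an absolute constant $k_0$ with the following property. Let $(G,t,\Lambda)$ encode $\Phi$, where $G$ is cubic with weights at most $W$, and $W\ge2048$ is a power of two. One can compute, in time polynomial in its size, a triple $(G',t',\Lambda')$ encoding $\Phi$ such that:*

- *$G'$ is cubic with weights at most $W/2$;*
- *$\Lambda'\le\Lambda W^{O(\log W)}$ and $|V(G')|\le|V(G)|\,\Lambda^2W^{O(\log W)}$;*
- *$\operatorname{carv}^*(G')\le\max\{\operatorname{carv}^*(G),k_0\}$ and $\operatorname{cut}^*(G')\le\operatorname{cut}^*(G)+k_0$.*

*Proof.* We perform three steps.

1. Replace each of the $q$ heavy edges by an amplifier, and put $t'=t+qC$.
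2. Split each edge of weight more than $W/2$ into at most $514$ edges of weight at most $W/2$. Light edges are not split. All degrees are now between $3$ and $\Delta=6\cdot514$.
3. Apply Lemma 6.2 with $W/2$ and $\Lambda+C$ in place of $W$ and $\Lambda$. Put $\Lambda'=\Delta(\Lambda+C)$.

By Lemmas 5.5, 6.1, and 6.2, the resulting triple encodes $\Phi$ and satisfies the first two claims.

For the widths, cut each amplifier at its three bottlenecks, and assign each half to the corresponding end of the original edge. For $v\in V(G)$, let $X_v$ be the union of the cylinders of $v$ and of the vertices assigned to $v$. These sets partition $V(G')$.

A heavy edge $vw$ gives exactly three light edges between $X_v$ and $X_w$, and a light edge gives one. There are no other edges between the parts. Consequently,
$$\Bigl\|\bigcup_{v\in Y}X_v\Bigr\|=\|Y\|\qquad\text{for every }Y\subseteq V(G). \tag{4}$$

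After Step 1, the part of $v$ consists of at most four branching vertices and at most nine paths with some edges tripled. It has bounded cutwidth, whatever the lengths of these paths. Step 2 multiplies cut sizes by at most $514$. In Step 3, we list each cylinder ring by ring, which adds $O(\Delta)$ to the cutwidth. At most nine edges leave $X_v$. Hence $X_v$ has an ordering in which every prefix $X$ satisfies $\|X\|\le k_0$, for an absolute constant $k_0\ge9$.

Take an optimal tree for $\operatorname{carv}^*(G)$. Replace each leaf $v$ by a binary tree whose nodes correspond to the prefixes and the singletons of $X_v$. By (4), this proves the bound on $\operatorname{carv}^*(G')$.

Similarly, replace each $v$ in an optimal ordering for $\operatorname{cut}^*(G)$ by the ordering of $X_v$. Since $\|\cdot\|$ is subadditive, (4) gives the bound on $\operatorname{cut}^*(G')$. ∎

### 6.3 End of proof

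*Proof of Theorem 3.1.* Start with the triple of Proposition 4.1. Let $W=N^{O(1)}$ be a power of two, at least $1024$, that bounds its weights. Apply Lemma 6.3 repeatedly, halving $W$ each time, until $W=1024$. This takes $O(\log N)$ rounds. The resulting map has carving width $O(1)$ and cutwidth $O(\log N)$.

Finally, split all edges into edges of weight one, and apply Lemma 6.2 with $W=1$. The splitting multiplies cut sizes by at most $1024$, and the cylinders have bounded circumference. As above, the carving width remains $O(1)$ and the cutwidth remains $O(\log N)$. This gives the stated bounds on treewidth and pathwidth.

We have obtained a simple cubic map $H$ with unit weights and a triple $(H,t,\Lambda)$ encoding $\Phi$. If $\Phi$ is satisfiable, then $\operatorname{up}(H)\le t$. Otherwise, $\operatorname{cr}(H)=\operatorname{low}(H)\ge\operatorname{low}_\Lambda(H)>t$.

Initially $\Lambda=N^{O(1)}$, and each round multiplies it by $2^{O(\log^2N)}$. So $\Lambda=2^{O(\log^3N)}$ throughout. Each round, and the final step, therefore multiplies the size by $2^{O(\log^3N)}$. The size of $H$ and the running time are $2^{O(\log^4N)}$. ∎

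## 7 Conclusions

**Small cuts and crossing numbers.** The crossing number is additive over minimal edge cuts of size at most three, when each side is taken with the other contracted to a vertex [3]. Theorem 3.1 shows that, unless $\mathrm{NP}\subseteq\mathrm{QP}$, no efficient exact algorithm can be based on edge cuts of arbitrary constant size, even when the whole graph decomposes along them.

**Limitations.** We do not prove NP-hardness under polynomial-time reductions. In our construction, each of the many heavy edges of an amplifier is replaced in the next round by a longer amplifier, and this causes the quasi-polynomial size. We leave open whether the problem is NP-hard in the usual sense, or instead has an algorithm running in time $2^{n^{o(1)}}$. The constant $k$ is large, and we have not tried to optimize it.

**Remarks and possible extensions.** Each round preserves bounded treewidth, but may add a constant to the pathwidth. It remains open whether the crossing number can be computed in polynomial time for graphs of bounded degree and bounded pathwidth. Under the assumption of Corollary 3.3, the running time of such an algorithm would have to be at least doubly exponential in the pathwidth.

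## References

1. T. Biedl, M. Chimani, M. Derka, and P. Mutzel. Crossing number for graphs with bounded pathwidth. *Algorithmica* 82, 2020.
2. D. Bokal, G. Fijavž, and B. Mohar. The minor crossing number. *SIAM J. Discrete Math.* 20, 2006.
3. D. Bokal, M. Chimani, and J. Leaños. Crossing number additivity over edge cuts. *European J. Combin.* 34, 2013.
4. S. Cabello. Hardness of approximation for crossing number. *Discrete Comput. Geom.* 49, 2013.
5. S. Cabello and B. Mohar. Adding one edge to planar graphs makes crossing number and 1-planarity hard. *SIAM J. Comput.* 42, 2013.
6. É. Colin de Verdière and P. Hliněný. A unified FPT framework for crossing number problems. *ESA*, 2025. arXiv:2410.00206.
7. Z. Dvořák and B. Mohar. Crossing numbers of periodic graphs. *J. Graph Theory* 83, 2016.
8. M. R. Garey and D. S. Johnson. Crossing number is NP-complete. *SIAM J. Algebraic Discrete Methods* 4, 1983.
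9. M. Grohe. Computing crossing numbers in quadratic time. *J. Comput. Syst. Sci.* 68, 2004.
10. P. Hliněný. Crossing number is hard for cubic graphs. *J. Combin. Theory Ser. B* 96, 2006.
11. P. Hliněný and L. Khazaliya. Crossing number is NP-hard for constant path-width (and tree-width). *ISAAC*, 2024. arXiv:2406.18933.
12. P. Hliněný and A. Sankaran. Exact crossing number parameterized by vertex cover. *Graph Drawing*, 2019.
13. K. Kawarabayashi and B. Reed. Computing crossing number in linear time. *STOC*, 2007.
14. F. T. Leighton. *Complexity Issues in VLSI*. MIT Press, 1983.
15. D. Lokshtanov, F. Panolan, S. Saurabh, R. Sharma, J. Xue, and M. Zehavi. Crossing number in slightly superexponential time. *SODA*, 2025.
16. M. J. Pelsmajer, M. Schaefer, and D. Štefankovič. Crossing numbers of graphs with rotation systems. *Algorithmica* 60, 2011.
17. D. M. Thilikos, M. J. Serna, and H. L. Bodlaender. Constructive linear time algorithms for small cutwidth and carving-width. *ISAAC*, 2000.
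18. D. R. Wood and J. A. Telle. Planar decompositions and the crossing number of graphs with an excluded minor. *New York J. Math.* 13, 2007.
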